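\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}

\title{An equivariant moment map in generalized K\"ahler geometry\\ and its optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
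Goto showed that the generalized scalar curvature is a \emph{modified} moment map, and asked whether a genuine equivariant moment map always exists. We construct one for every closed twisted generalized complex manifold and every volume form. Its density is the generalized scalar curvature corrected by an explicit series of symplectic areas, and it is continuous with modulus $1/|\log t|$. This modulus is optimal. In particular, already on $T^4\times S^2$ there are smooth volume forms for which no equivariant moment map has a H\"older density. This answers a second question of Goto in the negative.
\end{abstract}

\section{Introduction}

\subsection{Setting}

We use the framework of \cite{G1}; conventions are recalled in Section~\ref{s:spin}. Let $M^{2n}$ be a closed connected manifold with a closed $3$-form $H$, an $H$-twisted generalized complex structure $\J$, and a positive volume form $\nu$. Let $\B$ be the space of almost generalized complex structures $\I$ such that $(\I,\J)$ is almost generalized K\"ahler. It carries a K\"ahler form $\Omega$, and each $\I\in\B$ has a generalized scalar curvature $S(\I)\in C^\infty(M)$.

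The pair $(\J,\nu)$ has a canonical infinitesimal symmetry $Z$, covering a vector field $X$. In the notation of \cite{G1}, $Z=-\sqrt{-1}\,L^H_{\zeta_\alpha}$. One calls $\I$ \emph{adapted} if $Z\I=0$. A function $f$ gives an infinitesimal symmetry $L_f:=L_{\J df}$ of $\J$, covering a vector field $X_f$. Put $\{f,g\}=X_fg$ and
\[
\g_0=\{f\in C^\infty(M,\R): Xf=0\},\qquad \g=\g_0\oplus\g_0,
\]
\[
[(f_1,g_1),(f_2,g_2)]=\big(\{f_1,f_2\},\ \{f_1,g_2\}-\{f_2,g_1\}\big).
\]
These are Goto's Lie algebras $\mathfrak{ham}$ and $\widetilde{\mathfrak{ham}}$. We identify $f\in\g_0$ with $(f,0)$. An element $\xi=(f,g)$ acts on $\B$ by the vector field
\[
\hat\xi(\I)=L_f\I-g\,Z\I .
\]
An \emph{equivariant moment map} for $\g$ or $\g_0$ is a family of smooth functions $\mu_\xi$ on $\B$, linear in $\xi$, with
\begin{equation}\label{mm}
d\mu_\xi=\Omega(\hat\xi,\,\cdot\,),\qquad \mu_{[\xi_1,\xi_2]}=\Omega(\hat\xi_1,\hat\xi_2).
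\end{equation}
A \emph{density} of $\mu$ at $\I$ is a function $u$ with $\mu_f(\I)=\int_M fu\,\nu$ for all $f\in\g_0$. Densities are in general not unique.

In the \emph{symplectic case}, $H=0$, $\J$ comes from a symplectic form $\omega$, and $\nu=e^h\omega^n/n!$. Then $\iota_{X_f}\omega=-df$, $X=\frac12X_h$, and $\g_0$ is the Poisson centralizer of $h$. The space $\mathcal A$ of $\omega$-compatible almost complex structures is an invariant symplectic submanifold of $\B$.

\subsection{Previous results}

Fujiki \cite{Fu} and Donaldson \cite{Do} showed that the Hermitian scalar curvature is a moment map on $\mathcal A$ when $h=0$. Goto \cite{G0} extended this to $\B$. For general volume forms the best known results are the following.
\begin{itemize}
\item Goto's main theorem \cite[Theorem A]{G1} says that $S$ is a \emph{modified} moment map: $\int fS\,\nu$ is a Hamiltonian for $(f,-2f)$ rather than for $f$. He obtains an equivariant moment map under the hypothesis that an adapted $\I$ exists \cite[\S6.3]{G1}.
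\item Apostolov, Streets and Ustinovskiy \cite[Theorem 1.1]{ASU} showed that $S$ is a moment map on the adapted locus. This locus can be empty \cite{G2}.
\item In the symplectic case, Goto \cite[Theorem 1.1]{G2} recently constructed an equivariant moment map on $\mathcal A$ for every $h$. He uses Kingman's ergodic theorem and obtains a density in $L^\infty$.
\end{itemize}
Two questions are left open in \cite{G2}. Does an equivariant moment map exist on $\B$ for general $(\J,\nu)$ (Problem~1.4)? In the symplectic case, does the moment map always admit a smooth density (Problem~1.3 and the paragraph before it)?

\subsection{New results}

\begin{main}\label{A}
Let $(M,H,\J,\nu)$ be arbitrary. The series \eqref{r} assigns to each $\I\in\B$ a continuous function $r(\I)$ on $M$ with the following properties.
\begin{enumerate}
\item The formula
\[
\mu_{(f,g)}(\I)=\int_M\big(f\,S(\I)-(2f+g)\,r(\I)\big)\,\nu
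\]
defines an equivariant moment map for $\g$ on all of $\B$. In particular, $S-2r$ is the density of an equivariant moment map for $\g_0$.
\item $\mu$ is equivariant under the full automorphism group of $(H,\J,\nu)$.
\item $r(\I)=0$ if $\I$ is adapted.
\item For any Riemannian distance on $M$ there is a constant $C=C(\I)$ with
\[
|r(\I)(x)-r(\I)(x')|\le \frac{C}{|\log \dist(x,x')|}\qquad\text{for }0<\dist(x,x')<\tfrac12 .
\]
\end{enumerate}
\end{main}

This solves Problem 1.4 of \cite{G2}, and shows that the obstruction class discussed in \cite[\S2.3, \S6.1]{G1} always vanishes. Setting $g=-2f$ recovers the main theorem of \cite{G1}. Restricting to the adapted locus recovers the moment map of \cite{ASU}. Restricting to $\mathcal A$ recovers the existence theorem of \cite{G2}, with the density improved from bounded to continuous.

The modulus in (4) cannot be improved by any other choice of moment map or density. Say that $u$ \emph{has modulus} $\varpi$ if $|u(x)-u(x')|\le C\varpi(\dist(x,x'))$ for some $C$ and all sufficiently close $x\ne x'$.

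\begin{main}\label{Bthm}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least $6$ containing an embedded isotropic $2$-torus $\Lambda$ with $\langle c_1(M),[\Lambda]\rangle\neq0$. An example is $T^4\times S^2$ with a product K\"ahler form. Let $\varpi$ be a positive nondecreasing function with $\varpi(t)|\log t|\to0$ as $t\to0$.

Then there are arbitrarily $C^\infty$-small $h\in C^\infty(M)$ such that, for $\nu=e^h\omega^n/n!$, no equivariant moment map for $\g_0$, on $\B$ or on $\mathcal A$, has a density with modulus $\varpi$ at any point.
\end{main}

Taking $\varpi(t)=|\log t|^{-2}$ excludes all H\"older densities, so the second question has a negative answer. Finally, we give topological conditions for smoothness. Let $K_\I$ be the canonical line bundle of $\I$. Since $\B$ is connected, $c_1(K_\I)\in H^2(M;\R)$ does not depend on $\I\in\B$.

\begin{main}\label{Cthm}
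\begin{enumerate}
\item If $c_1(K_\I)\in\R\,c_1(K_\J)$, for instance if $b_2(M)=0$, then for every $\nu$ some equivariant moment map for $\g_0$ has a smooth density at every point of $\B$.
\item Let $(M,\omega)$ be closed and simply connected, with $\dim M\ge6$ and $[\omega]$ rational. Then an equivariant moment map for $\g_0$ with smooth density exists for every $h$ if and only if $c_1(M)\in\R[\omega]$.
\end{enumerate}
\end{main}

We do not classify the individual weights $h$ that admit a smooth density, and we do not know whether smoothness can fail in dimension $4$.

\paragraph{Sources of ideas.}
Correcting the scalar curvature by a long-time invariant of Ruelle type \cite{Ru} is the method of \cite{G2}. Our invariant is the area enclosed by an orbit and its geodesic chord, as in Shelukhin's construction of quasimorphisms \cite{Sh}. It needs no connection and no ergodic theorem. That an almost additive sequence can be represented by one continuous function is a theorem of Cuneo \cite{Cu}; we use an explicit dyadic series, which is equivariant and gives the modulus. Proposition~\ref{var} is due to Goto, and we include a short proof to fix the constants.

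\section{Spinor identities}\label{s:spin}

Let $E=TM\oplus T^*M$, with pairing $\langle v+\alpha,v+\alpha\rangle=\alpha(v)$. It acts on forms by $\iota_v+\alpha\wedge$, so that $ab+ba=2\langle a,b\rangle$. For a section $a=v+\alpha$, let $\dv a$ be the divergence of $v$ with respect to $\nu$. Thus
\begin{equation}\label{ibp}
\int_M f\dv a\ \nu=-2\int_M\langle df,a\rangle\,\nu .
\end{equation}
Put $d_H=d+H\wedge$ and
\[
L_a=d_H\,a+a\,d_H=\mathcal L_v+(d\alpha+\iota_vH)\wedge .
\]
This operator commutes with $d_H$ and vanishes when $a$ is a closed $1$-form. It acts on sections of $E$ and of $\operatorname{End}E$ by commutators, and $[L_a,L_b]=L_{L_ab}$.

The Mukai pairing $\langle\,,\rangle_s$ defines an indefinite Hermitian form $(\phi|\phi')=i^{-n}\langle\phi,\overline{\phi'}\rangle_s/\nu$ on complex forms. For complex sections $a$,
\begin{equation}\label{adj}
(a\phi|\phi')=-(\phi|\bar a\phi'),\qquad
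(L_a\phi|\phi')+(\phi|L_{\bar a}\phi')=\dv\big((\phi|\phi')\,a\big).
\end{equation}

Orient $M$ as in \cite[\S4]{G1}. Then $\I\in\B$ and $\J$ have local pure spinors $\phi$ and $\psi$ which are \emph{normalized}: $(\phi|\phi)=(\psi|\psi)=1$. Let $\mathcal E=\ker\phi$ be the $i$-eigenbundle of $\I$. There are unique real local sections $y,z$ of $E$ with
\[
d_H\phi-i\,y\,\phi\in\textstyle\bigwedge^3\bar{\mathcal E}\cdot\phi,\qquad d_H\psi=i\,z\,\psi ;
\]
see \cite{Gu} and \cite[\S4, \S6.2]{G1}. In \cite{G1}, $iy$ and $iz$ are called $\eta_\alpha$ and $\zeta_\alpha$. Replacing $\phi$ by $e^{ip}\phi$ replaces $y$ by $y+dp$, and likewise for $\psi$ and $z$. Hence $Z:=L_z$ and the vector part $X$ of $z$ are globally defined. Goto's definition \cite[Definition 4.1]{G1} reads
\begin{equation}\label{Sdef}
S(\I)=\im(L_y\psi|\psi)+\im(L_z\phi|\phi)-2\langle y,z\rangle .
\end{equation}

\paragraph{The symplectic form.}
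$\B$ is the space of sections of a bundle $\D\to M$. Each fibre $\D_x$ is the Hermitian symmetric space $U(n,n)/(U(n)\times U(n))$, with metric $\tr(AB)$. It is contractible and nonpositively curved, so any two points are joined by a unique geodesic, which depends smoothly on them.

For $A\in T_\I\D_x$, take a variation of $\phi$ inducing $A$, and let $\phi_A$ be its component orthogonal to $\phi$. Put
\[
\sigma(A,B)=\im(\phi_A|\phi_B),\qquad \Omega(A,B)=\int_M\sigma(A,B)\,\nu .
\]
The form $\sigma$ is a nonzero constant multiple of the invariant K\"ahler form $\tr(\I AB)$ \cite[\S7]{G0}. This normalization of $\Omega$ is the one used in \cite[\S6.3]{G1}.

\paragraph{Automorphisms.}
Let $G$ be the group of operators $\gamma=e^b\wedge F^*$ on forms that commute with $d_H$, preserve $\J$, and satisfy $F^*\nu=\nu$. It acts on $\B$ by conjugation. The value $(\gamma\I)(x)$ is the image of $\I(F(x))$ under an isometry $\D_{F(x)}\to\D_x$ which depends only on $\gamma$ and $x$ and preserves $\sigma$. Since $\gamma$ takes normalized spinors to normalized spinors,
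\begin{equation}\label{nat}
\gamma Z\gamma^{-1}=Z,\qquad S(\gamma\I)=F^*S(\I).
\end{equation}
In particular $F$ preserves $X$, so $F^*$ acts on $\g_0$ and $\g$.

From $d_H^2=0$ we get $Z\psi=i\langle z,z\rangle\psi$. The section $l=\J df+i\,df$ annihilates $\psi$, so
\begin{equation}\label{Lfpsi}
L_f\psi=L_l\psi=2i\langle l,z\rangle\psi=\big(2i\langle\J df,z\rangle-Xf\big)\psi .
\end{equation}
Thus $Z$ and $L_f$ preserve $\J$, and \eqref{adj} gives $\dv X=0$ and $\dv X_f=-2Xf$. Consequently the flows $e^{tZ}$ and $e^{tL_f}$, for $f\in\g_0$, lie in $G$. Also $L_{f_1}(\J df_2)=\J d\{f_1,f_2\}$, so $[L_{f_1},L_{f_2}]=L_{\{f_1,f_2\}}$.

\begin{lemma}\label{phase}
For every real local section $a$ of $E$,
\begin{equation}\label{ph}
\im(L_a\phi|\phi)=\tfrac12\dv(\I a)+2\langle a,y\rangle .
\end{equation}
The same holds with $(\psi,\J,z)$ in place of $(\phi,\I,y)$. Hence
\begin{equation}\label{S}
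S(\I)=\tfrac12\dv(\J y+\I z)+2\langle y,z\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a^++a^-$ with $a^\pm=\frac12(a\mp i\I a)$, so that $a^+\phi=0$. Then $L_{a^+}\phi=a^+d_H\phi$ equals $2i\langle a^+,y\rangle\phi$ modulo $\bigwedge^2\bar{\mathcal E}\cdot\phi$. The latter space is orthogonal to $\phi$ by \eqref{adj}. So $(L_{a^+}\phi|\phi)=2i\langle a^+,y\rangle$. By \eqref{adj} again,
\[
(L_{a^-}\phi|\phi)=\dv a^--(\phi|L_{a^+}\phi)=\dv a^-+2i\langle a^-,y\rangle .
\]
Adding and taking imaginary parts gives \eqref{ph}. Substituting in \eqref{Sdef} gives \eqref{S}.
\end{proof}

\begin{proposition}[Goto]\label{var}
For $f\in C^\infty(M,\R)$, the differential of $\I\mapsto\int fS(\I)\,\nu$ is $\Omega(L_f\I+2fZ\I,\,\cdot\,)$.
\end{proposition}

\begin{proof}
Given a variation $\dot\I$, vary $\phi$ through normalized spinors, adjusting the phase so that $(\dot\phi|\phi)=0$. Two such choices differ by a phase that is stationary to first order, so $\dot y$ is a global section of $E$.

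Let $a$ be real with $L_a\J=0$. By \eqref{adj}, $(L_a\dot\phi|\phi)=-(\dot\phi|L_a\phi)$. So the variation of the left side of \eqref{ph} is $2\im(L_a\phi|\dot\phi)$, and we obtain
\begin{equation}\label{pt}
2\sigma(L_a\I,\dot\I)=\tfrac12\dv(\dot\I a)+2\langle a,\dot y\rangle .
\end{equation}
Taking $a=z$ and using \eqref{S} gives $\dot S=\frac12\dv(\J\dot y)+2\sigma(Z\I,\dot\I)$. By \eqref{ibp}, and by \eqref{pt} with $a=\J df$,
\[
\int_M\tfrac12 f\dv(\J\dot y)\,\nu=\int_M\langle\J df,\dot y\rangle\,\nu=\Omega(L_f\I,\dot\I).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The correction term}

Let $\lambda$ be a primitive of $\sigma$ on $\D_x$. For a path $c$ in $\D_x$, let $\bar c$ be the geodesic with the same initial and final points, and put
\[
\Area(c)=\int_{\bar c}\lambda-\int_c\lambda .
\]
This does not depend on $\lambda$, and is invariant under isometries preserving $\sigma$. We use the theorem of Domic and Toledo \cite{DT} (see also \cite{CO}): there is a constant $C_n$ such that
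\begin{equation}\label{DT}
\Big|\oint_{\partial\triangle}\lambda\Big|\le C_n\qquad\text{for every geodesic triangle }\triangle\subset\D_x .
\end{equation}

Let $\varphi_t$ be the flow of $X$. For $\I\in\B$ put $\I_t=e^{tZ}\I$, and define smooth functions on $M$ by
\[
a_T(\I)(x)=\Area\big([0,T]\ni t\mapsto\I_t(x)\big),\qquad
\Delta_T=a_{2T}-a_T-a_T\circ\varphi_T .
\]
Since $\I_{T+t}=e^{TZ}\I_t$, the path $t\mapsto\I_{T+t}(x)$ is the image of $t\mapsto \I_t(\varphi_Tx)$ under an isometry preserving $\sigma$. So the integrals along the paths cancel in $\Delta_T(x)$. What remains is the integral of $\lambda$ around the geodesic triangle with vertices $\I_0(x),\I_{2T}(x),\I_T(x)$. Hence $|\Delta_T|\le C_n$, and the series
\begin{equation}\label{r}
r(\I)=a_1(\I)+\sum_{k=0}^\infty 2^{-k-1}\Delta_{2^k}(\I)
\end{equation}
converges uniformly to a continuous function.

If $Z\I=0$, all the paths are constant and $r(\I)=0$. This proves (3). Every $\gamma=e^b\wedge F^*\in G$ commutes with $e^{tZ}$. So $a_T(\gamma\I)=F^*a_T(\I)$, and $F$ commutes with $\varphi_T$. Therefore
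\begin{equation}\label{rnat}
r(\gamma\I)=F^*r(\I).
\end{equation}
If $g\in\g_0$, then $g\nu$ is $\varphi_t$-invariant, so $\int g\Delta_T\,\nu=\int g\,(a_{2T}-2a_T)\,\nu$. The integrated series telescopes:
\begin{equation}\label{tel}
\int_M g\,r(\I)\,\nu=\lim_{k\to\infty}2^{-k}\int_M g\,a_{2^k}(\I)\,\nu .
\end{equation}

\subsection{The moment map identities}

\begin{proposition}\label{rvar}
For every smooth path $(\I^s)_{0\le s\le1}$ in $\B$ and every $g\in\g_0$,
\[
\int_M g\,\big(r(\I^1)-r(\I^0)\big)\,\nu=\int_M g\,k\,\nu,\qquad\text{where } k=\int_0^1\sigma(Z\I^s,\partial_s\I^s)\,ds\in C^\infty(M).
\]
Hence $\I\mapsto\int g\,r(\I)\,\nu$ is smooth, with differential $\Omega(gZ\I,\,\cdot\,)$.
\end{proposition}

\begin{proof}
Fix $x$, and consider the rectangle $c(s,t)=(e^{tZ}\I^s)(x)$ in $\D_x$, for $(s,t)\in[0,1]\times[0,T]$. Since $e^{tZ}\in G$,
\[
\sigma(\partial_tc,\partial_sc)=\sigma(Z\I^s,\partial_s\I^s)(\varphi_tx).
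\]
Put $e(x)=\Area(s\mapsto\I^s(x))$. The values of $\Area$ on the sides $c(\cdot,0)$, $c(1,\cdot)$, $c(\cdot,T)$, $c(0,\cdot)$ are $e(x)$, $a_T(\I^1)(x)$, $e(\varphi_Tx)$, $a_T(\I^0)(x)$ respectively. Apply Stokes' theorem to the rectangle, and write the integral of $\lambda$ along each side as the integral along its chord minus its $\Area$. This gives
\[
a_T(\I^1)-a_T(\I^0)=\int_0^Tk\circ\varphi_t\,dt+e\circ\varphi_T-e+Q_T ,
\]
where $Q_T(x)$ is the integral of $\lambda$ around the geodesic quadrilateral through the four corners. By \eqref{DT}, $|Q_T|\le2C_n$. Integrating against the invariant form $g\nu$ yields
\[
\Big|\int_M g\,\big(a_T(\I^1)-a_T(\I^0)\big)\nu-T\int_Mg\,k\,\nu\Big|\le 2C_n\int_M|g|\,\nu .
\]
Divide by $T$, let $T\to\infty$ through powers of $2$, and use \eqref{tel}. This proves the formula.

Applying it to fibrewise geodesics from a fixed $\I^0$ shows smoothness in $\I^1$. Applying it to initial segments of an arbitrary path gives the differential.
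\end{proof}

\begin{proof}[Proof of (1) and (2)]
By Propositions \ref{var} and \ref{rvar},
\[
d\mu_{(f,g)}=\Omega\big(L_f\I+2fZ\I-(2f+g)Z\I,\,\cdot\,\big)=\Omega(L_f\I-gZ\I,\,\cdot\,).
\]
This is the first identity in \eqref{mm}. By \eqref{nat} and \eqref{rnat},
\[
\mu_{F^*\xi}(\gamma\I)=\mu_\xi(\I)\qquad\text{for all }\gamma=e^b\wedge F^*\in G,\ \xi\in\g,
\]
which is assertion (2).

Take $\xi=\xi_2$ and $\gamma=e^{tL_{f_1}}$, and differentiate at $t=0$. With $\xi_1=(f_1,0)$ we obtain
\[
\mu_{[\xi_1,\xi_2]}=-d\mu_{\xi_2}(\hat\xi_1)=\Omega(\hat\xi_1,\hat\xi_2).
\]
By bilinearity and skew-symmetry, it remains to treat $\xi_1=(0,g_1)$ and $\xi_2=(0,g_2)$. Their bracket is zero, and $\Omega(\hat\xi_1,\hat\xi_2)=\int g_1g_2\,\sigma(Z\I,Z\I)\,\nu=0$.
\end{proof}

\subsection{The modulus of continuity}

\begin{proof}[Proof of (4)]
Fix $\I$. Constants below may depend on $\I$ but not on $T$. We first show that
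\begin{equation}\label{lip}
\|d\Delta_T\|_\infty\le e^{C_1T}\qquad\text{for all integers }T\ge1 .
\end{equation}
Cover $M$ by finitely many closed balls over which $(E,\langle\,,\rangle,\J)$ is trivial. Over each ball, $\I_t$ is a map into one fixed symmetric space of matrices.

The operator $e^Z$ is bounded on $C^1$ sections of $\operatorname{End}E$, so $\|\I_T\|_{C^1}\le e^{CT}$. The norm $\tr(A^2)^{1/2}$ of a tangent vector is at most the Euclidean norm of the matrix $A$. Hence, when $x$ moves with unit speed, the vertices $\I_0(x),\I_T(x),\I_{2T}(x)$ move with speed at most $e^{CT}$, after enlarging $C$. The path $t\mapsto\I_t(x)$ has speed $|Z\I|(\varphi_tx)\le C$, so the triangle has perimeter at most $4CT$.

The derivative of $\oint\lambda$ is $\oint\sigma(Y,\dot c)$, where $c$ parametrizes the boundary of the triangle and $Y$ is the variation field. Along each side $Y$ is a Jacobi field. In nonpositive curvature $|Y|$ is convex, so it is bounded by its values at the vertices. Since $\sigma$ has constant norm, \eqref{lip} follows.

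Now let $\delta=\dist(x,x')$ be small, and choose $N\ge0$ with $2^N\le|\log\delta|/(2C_1)<2^{N+1}$. In \eqref{r}, use \eqref{lip} for $k\le N$ and $|\Delta_{2^k}|\le C_n$ for $k>N$. This gives
\[
|r(x)-r(x')|\le C\delta+e^{C_12^N}\delta+C_n2^{-N}\le C\delta+\delta^{1/2}+\frac{4C_1C_n}{|\log\delta|}.
\]
For $\delta$ bounded away from $0$, the estimate follows from the boundedness of $r$.
\end{proof}

Theorem \ref{A} yields a Futaki invariant with no adaptedness hypothesis.

\begin{corollary}
For $f\in\g_0$, the number $\int f\,(S(\I)-2r(\I))\,\nu$ is the same for all $\I\in\B$ with $L_f\I=0$. It defines a character of the stabilizer of $\I$ in $\g_0$. In particular, $\int(S-2r)\,\nu$ depends only on $(H,\J,\nu)$.
\end{corollary}

\begin{proof}
If $e^{tL_f}$ fixes two points of $\B$, it fixes the fibrewise geodesic between them, and $d\mu_f=0$ along that geodesic. The character property is the second identity in \eqref{mm}. For the last claim take $f=1$.
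\end{proof}

\section{A criterion for regularity}

The next lemma extends a formula known for almost complex structures \cite{GST,G2}.

\begin{lemma}\label{coc}
Let $\I\in\B$, and let $\Theta$ be a closed real $2$-form representing $-2\pi c_1(K_\I)$. There is $u_0\in C^\infty(M)$ such that, for all $f_1,f_2\in\g_0$,
\[
2\,\Omega(L_{f_1}\I,L_{f_2}\I)=\int_M\big(u_0\{f_1,f_2\}-\Theta(X_{f_1},X_{f_2})\big)\,\nu .
\]
If $\Theta$ represents $-2\pi c_1(K_\J)$ instead, the same holds with left side $0$.
\end{lemma}

\begin{proof}
Choose a unitary connection on $K_\I$ with curvature $i\Theta$. Locally $\nabla\phi=i\vartheta\otimes\phi$ with $d\vartheta=\Theta$, and $w=y-\vartheta$ is a global section of $E$.

For $f\in\g_0$ we have $\dv X_f=0$, so $(L_f\phi|\phi)=i\ell_f$ with $\ell_f$ real. By Lemma~\ref{phase}, $\ell_f=\vartheta(X_f)+m_f$, where
\[
m_f=\tfrac12\dv(\I\J df)+2\langle\J df,w\rangle
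\]
is a global function. By \eqref{ibp}, $\int m_f\,\nu=\int fu_0\,\nu$ with $u_0=\dv(\J w)$.

By \eqref{adj}, $iX_{f_1}\ell_{f_2}=(L_{f_1}L_{f_2}\phi|\phi)+(L_{f_2}\phi|L_{f_1}\phi)$. Skew-symmetrizing gives
\begin{align*}
2\im(L_{f_1}\phi|L_{f_2}\phi)&=\ell_{\{f_1,f_2\}}-X_{f_1}\ell_{f_2}+X_{f_2}\ell_{f_1}\\
&=m_{\{f_1,f_2\}}-X_{f_1}m_{f_2}+X_{f_2}m_{f_1}-\Theta(X_{f_1},X_{f_2}).
\end{align*}
The components along $\phi$ contribute the real number $\ell_{f_1}\ell_{f_2}$ to $(L_{f_1}\phi|L_{f_2}\phi)$. So the left side is $2\sigma(L_{f_1}\I,L_{f_2}\I)$, and integration gives the formula.

The same computation applies to $\psi$. There the left side vanishes, because $L_f\psi$ is an imaginary multiple of $\psi$ by \eqref{Lfpsi}.
\end{proof}

\begin{proposition}\label{crit}
Let $\mathcal F\supset C^\infty(M)$ be a vector space of continuous functions, and let $\Theta$ be any closed form representing $c_1(K_\I)$. The following are equivalent.
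\begin{enumerate}
\item[(a)] Some equivariant moment map for $\g_0$ has a density in $\mathcal F$ at every point of $\B$.
\item[(b)] Some equivariant moment map for $\g_0$ has a density in $\mathcal F$ at one point of $\B$.
\item[(c)] There is $u\in\mathcal F$ with
\begin{equation}\label{star}
\int_M\Theta(X_f,X_g)\,\nu=\int_Mu\,\{f,g\}\,\nu\qquad\text{for all }f,g\in\g_0 .
\end{equation}
\end{enumerate}
In the symplectic case, (b) implies (c) also with $\mathcal A$ in place of $\B$.
\end{proposition}

\begin{proof}
Clearly (a) implies (b). If $u_1$ is a density at $\I^0$, the second identity in \eqref{mm} says that
\begin{equation}\label{one}
\Omega(L_f\I^0,L_g\I^0)=\int_Mu_1\{f,g\}\,\nu\qquad\text{for all }f,g\in\g_0 .
\end{equation}
This holds equally for a moment map on $\mathcal A$. By Lemma \ref{coc}, applied to $-2\pi\Theta$, equation \eqref{one} has a solution $u_1\in\mathcal F$ if and only if (c) holds. So (b) implies (c).

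Conversely, let $u_1\in\mathcal F$ solve \eqref{one}, and let $\mu$ be the moment map of Theorem~\ref{A}. The functional $f\mapsto\int fu_1\,\nu-\mu_f(\I^0)$ vanishes on brackets. Adding it to $\mu$ gives another equivariant moment map for $\g_0$. By Proposition~\ref{rvar}, this map has at any $\I^1$ the density $u_1+S(\I^1)-S(\I^0)-2k\in\mathcal F$.
\end{proof}

Constants contribute nothing to \eqref{star} or \eqref{one}, and brackets of elements of $\g_0$ have mean zero. So (b) still implies (c) if one uses only mean-zero Hamiltonians, as in \cite{G2}. In the symplectic case $c_1(K_\I)=c_1(M)$.

\section{Proof of Theorem \ref{Bthm}}

We construct $h$ for which \eqref{star} has no solution with modulus $\varpi$. The flow of $h$ will have a sequence of invariant tori filled with closed orbits. Away from exponentially thin gaps, the flow near each torus is periodic, and so has many first integrals. These force the orbit average of $u$ to have a constant nonzero slope. The average must then return to its initial value inside the gaps.

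\subsection*{Step 1. A model neighbourhood}

Let $m=|\langle c_1(M),[\Lambda]\rangle|\ge1$. Take coordinates $\theta,p,q\in\R$, $s\in\R/2\pi\mathbb Z$, $v=v_1+iv_2\in\C$, $w\in\C^{n-3}$, and the symplectic form
\[
dp\wedge d\theta+dq\wedge ds+dv_1\wedge dv_2+\omega_{\C^{n-3}} .
\]
Let $W$ be the quotient by the symplectomorphism
\[
\tau(\theta,p,s,q,v,w)=\big(\theta-1,\ p,\ s,\ q-\tfrac m2|v|^2,\ e^{ims}v,\ w\big).
\]
The functions $p$, $s$ and $\tilde q=q-\frac m2\theta|v|^2$ descend to $W$. So do the form $d\theta$ and the vector fields $\partial_p,\partial_q$.

The torus $\{p=q=0,\ v=0,\ w=0\}\subset W$ is isotropic, and its symplectic normal bundle has degree $\pm m$. The same is true of $\Lambda\subset M$, because $T\Lambda$ is trivial. Symplectic vector bundles over a torus are classified by rank and degree. By the isotropic neighbourhood theorem \cite[Lecture 5]{We}, we may therefore identify a tubular neighbourhood $U$ of $\Lambda$ with a neighbourhood of this torus in $W$. After shrinking $U$, choose a representative $\Theta$ of $c_1(M)$ with
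\[
\Theta|_U=c\,d\theta\wedge ds,\qquad c=\pm m/2\pi\ne0 .
\]

\subsection*{Step 2. Model Hamiltonians}

Fix smooth functions $\beta_1,\beta_2,\beta_3$ of $\theta$, each of integral $1$, supported in $(0,\frac13)$, $(\frac13,\frac23)$, $(\frac23,1)$ respectively. Fix a smooth function $\kappa$ on $\R$ which vanishes near $0$ and equals $1$ outside $(-1,1)$. For an integer $j\ge1$ and a real number $T\ge j$, put
\[
\delta=e^{-T/j},\qquad b(s)=-2\,\kappa\Big(\frac{\sin ms}{\delta}\Big)\cot ms,
\]
\[
B(\theta,s)=\big(\beta_3(\theta)-\beta_1(\theta)\big)\begin{pmatrix}1&0\\0&-1\end{pmatrix}
+\frac{e^{-2T}}{T}\,\beta_2(\theta)\,b(s)\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Let $P(\theta,s,v)$ be the quadratic form in $v$ whose Hamiltonian vector field in the $v$-plane is $B(\theta,s)v$. It vanishes for $\theta$ near $0$ and $1$. So
\[
h_{j,T}=\frac pT+P(\theta,s,v)\qquad(0\le\theta\le1)
\]
defines a smooth function on $W$. We have $\|b\|_{C^j}\le C_j\delta^{-j-1}\le C_je^{2T}$. Hence, \emph{for fixed $j$, the functions $h_{j,T}$ are bounded in $C^j$ on compact sets, uniformly in $T\ge j$.}

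\begin{lemma}\label{per}
The time-$4T$ map of the Hamiltonian flow of $h_{j,T}$ is the identity on the invariant open set $\{|\sin ms|>\delta\}\subset W$.
\end{lemma}

\begin{proof}
The equations of motion are $\dot\theta=1/T$, $\dot s=0$, $\dot w=0$, $\dot v=Bv$, while $\dot p$ and $\dot q$ are quadratic forms in $v$ with coefficients depending on $(\theta,s)$. So the flow is complete, and every orbit meets $\Sigma=\{\theta=0\}$ and returns to it after time $T$.

As $\theta$ runs from $0$ to $1$, the vector $v$ is multiplied by
\[
\begin{pmatrix}e^{T}&0\\0&e^{-T}\end{pmatrix}
\begin{pmatrix}1&e^{-2T}b\\0&1\end{pmatrix}
\begin{pmatrix}e^{-T}&0\\0&e^{T}\end{pmatrix}
=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\]
Then $\tau$ rotates it through the angle $ms$. The resulting matrix $A(s)\in SL_2(\R)$ has trace $2\cos ms+b(s)\sin ms$. Where $|\sin ms|>\delta$ this trace is zero, so $A(s)^2=-1$.

The return map preserves $p$, since $h_{j,T}=p/T$ on $\Sigma$. Where $|\sin ms|>\delta$, its square therefore has the form
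\[
(p,s,q,v,w)\mapsto(p,\ s,\ q+R(s,v),\ -v,\ w),
\]
with $R$ a quadratic form in $v$. This map preserves the restriction of the symplectic form to $\Sigma$. So $dR\wedge ds=0$, which forces $R=0$. The fourth power of the return map is thus the identity.
\end{proof}

\subsection*{Step 3. The weight}

Choose small numbers $p_j$ strictly decreasing to $0$, and let
\[
\Lambda_j=\{p=p_j,\ q=0,\ v=0,\ w=0\}\subset U .
\]
Choose cut-off functions $\chi_j$ with pairwise disjoint supports in a fixed compact subset of $U$, such that $\chi_j=1$ on an open neighbourhood $U_j$ of $\Lambda_j$. By Step 2 we can choose $\varepsilon_j>0$ with
\[
\varepsilon_j\sup_{T\ge j}\|\chi_jh_{j,T}\|_{C^j}\le2^{-j}.
\]
For fixed $j$, the hypothesis on $\varpi$ gives $T\varpi(e^{-T/j})\to0$ as $T\to\infty$. So we can then choose $T_j\ge j^2$ such that
\begin{equation}\label{choice}
\varpi(\delta_j)\le\frac1j\,\frac{\varepsilon_j}{T_j},\qquad\text{where }\delta_j=e^{-T_j/j}\le e^{-j}.
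\end{equation}
Put
\[
h=\sum_{j\ge1}\varepsilon_j\chi_jh_{j,T_j}.
\]
The series converges in every $C^k$, so $h\in C^\infty(M)$. The argument below applies equally to $th$ for any fixed $t>0$, which gives arbitrarily small weights.

\subsection*{Step 4. The slope of the orbit average}

Let $\nu=e^h\omega^n/n!$, and suppose that a continuous function $u$ satisfies \eqref{star}. Define a continuous function on $\R/2\pi\mathbb Z$ by
\[
u_j(s)=\int_0^1u(\theta,p_j,s,0,0,0)\,d\theta .
\]

\begin{lemma}\label{slope}
On each component $Y$ of $\{s:|\sin ms|>\delta_j\}$, the function $u_j$ is affine with slope $-c\,\varepsilon_j/T_j$.
\end{lemma}

\begin{proof}
Write $\rho=\varepsilon_j/T_j$, and regard $s$ as real-valued on $Y$. By Lemma~\ref{per}, the flow of $h_{j,T_j}$ defines a symplectic circle action on $\{s\in Y\}\subset W$. Let $O$ be the union of those orbits that lie in $U_j$. It is open and invariant, and it contains $\Lambda_j\cap\{s\in Y\}$, where the orbits are the $\theta$-circles.

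On $O$ we have $h=\varepsilon_jh_{j,T_j}$. So the circle action preserves $\nu$, and every invariant function in $C^\infty_c(O)$ extends by zero to an element of $\g_0$. A bar will denote the average over the circle action.

Let $f,g\in C_c^\infty(O)$ be invariant. We have $d\theta(X_f)=\partial_pf$ and $ds(X_f)=\partial_qf$. On $O$ we also have $\partial_ph=\rho$ and $\partial_qh=0$. Integrating by parts, and using $\dv X_f=0$ in the last step,
\[
\int\Theta(X_f,X_g)\,\nu=c\int(\partial_pf\,\partial_qg-\partial_qf\,\partial_pg)\,\nu
=c\rho\int g\,\partial_qf\ \nu=-c\rho\int s\,\{f,g\}\,\nu .
\]
So \eqref{star} gives $\int(u+c\rho s)\{f,g\}\,\nu=0$.

Put $V=\bar u+c\rho s$, a continuous invariant function on $O$. For invariant $f\in C_c^\infty(O)$ and \emph{arbitrary} $g\in C_c^\infty(O)$, averaging gives
\[
\int V\,X_fg\ \nu=\int V\,\{f,\bar g\}\,\nu=\int(u+c\rho s)\{f,\bar g\}\,\nu=0 .
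\]
Let $\Phi_t$ be the flow of $X_f$. It preserves $O$ and $\nu$. The last identity, applied to $g\circ\Phi_t$, shows that $\int V\,(g\circ\Phi_t)\,\nu$ is independent of $t$. Since $V$ is continuous, $V\circ\Phi_t=V$.

Along the circle action, $v$ evolves linearly and the derivative of $\tilde q$ is quadratic in $v$. So the average of $\tilde q$ is $q+O(|v|^2)$, and its Hamiltonian vector field equals $\partial_s$ along $\Lambda_j\cap O$. Given a compact arc $Y'\subset Y$, let $f$ be this average multiplied by an invariant cut-off function in $C_c^\infty(O)$ which equals $1$ near $\Lambda_j\cap\{s\in Y'\}$. Invariance of $V$ under the flow of $X_f$ shows that $V|_{\Lambda_j}=u_j(s)+c\rho s$ is constant for $s\in Y'$.
\end{proof}

\subsection*{Step 5. Conclusion}

The set $\{|\sin ms|\le\delta_j\}$ consists of $2m$ intervals, the \emph{gaps}, each of length at most $\pi\delta_j/m$. Since $\delta_j<\frac12$, the complementary arcs have total length at least $\pi$. The function $u_j$ is periodic. By Lemma~\ref{slope}, the sum of its increments across the gaps therefore has absolute value at least $\pi|c|\,\varepsilon_j/T_j$.

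Suppose that $u$ has modulus $\varpi$. Divide each gap into a bounded number of pieces whose Riemannian length along each curve $\theta=\text{const}$ in $\Lambda_j$ is at most $\delta_j$. For large $j$, the sum of the increments is then at most $C\varpi(\delta_j)$ in absolute value, with $C$ independent of $j$. By \eqref{choice},
\[
\pi|c|\,\frac{\varepsilon_j}{T_j}\le C\varpi(\delta_j)\le\frac Cj\,\frac{\varepsilon_j}{T_j},
\]
which is false for large $j$.

We may assume from the outset that $\varpi(t)\ge t$, by replacing $\varpi(t)$ with $\varpi(t)+t$. Then the functions with modulus $\varpi$ form a vector space $\mathcal F\supset C^\infty(M)$ of continuous functions. We have shown that condition (c) of Proposition~\ref{crit} fails for $\mathcal F$. So (b) fails, both on $\B$ and on $\mathcal A$.

It remains to verify the example. Let $M=(\R^4/\mathbb Z^4)\times S^2$ with
\[
\omega=dy_1\wedge dx_1+dy_2\wedge dx_2+\omega_S,
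\]
where $\omega_S$ is the round form of area $1$. Choose a smooth map $F:\R^2/\mathbb Z^2\to S^2$ of degree one, and write $F^*\omega_S=dx_1\wedge dx_2+d(\alpha_1dx_1+\alpha_2dx_2)$. Then
\[
x\mapsto\big(x,\ y_1=x_2-\alpha_1(x),\ y_2=-\alpha_2(x),\ F(x)\big)
\]
is an isotropic embedding of a torus, on which $c_1(M)$ evaluates to $2$. \qed

\section{Proof of Theorem \ref{Cthm}}

(1) Equation \eqref{star} is linear in $(\Theta,u)$. By the last sentence of Lemma~\ref{coc}, it has a smooth solution whenever $\Theta$ is a real multiple of a representative of $c_1(K_\J)$. Now apply Proposition~\ref{crit}.

(2) If $c_1(M)=t[\omega]$, then \eqref{star} holds with $\Theta=t\omega$ and $u=t$, because $\omega(X_f,X_g)=\{f,g\}$. Proposition~\ref{crit} gives a smooth density for every $h$.

Suppose that $c_1(M)\notin\R[\omega]$. Both classes are rational, so there is a class in $H_2(M;\mathbb Z)$ on which $[\omega]$ vanishes and $c_1(M)$ does not. By the Hurewicz theorem it is represented by a sphere, and hence by a map $F:T^2\to M$. Since $\dim M\ge6$, we may take $F$ to be an embedding.

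We use Gromov's $h$-principle for subcritical isotropic embeddings (\cite[\S3.4.2]{Gr}, \cite[Chapter 12]{EM}). It states that an embedding $F$ of a closed manifold of dimension less than $n$ into $(M^{2n},\omega)$ is isotopic to an isotropic embedding, provided that $F^*[\omega]=0$ and $dF$ is homotopic, through injective bundle maps covering $F$, to one with isotropic image.

The last condition holds here. The bundle $F^*TM$ has complex rank $n\ge3$ over a surface, so it has two Hermitian-orthonormal sections, and these span an isotropic plane field. Any two real $2$-frames of $F^*TM$ are homotopic, because the Stiefel manifold $V_2(\R^{2n})$ is $2$-connected.

Thus $M$ contains an embedded isotropic torus on which $c_1(M)\neq0$. Theorem~\ref{Bthm} provides a weight $h$ for which no equivariant moment map has a smooth density. \qed

\end{document}
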